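\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\M}{{\cal M}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\pf}{\noindent PROOF.\\}
\newcommand{\done}{\hspace*{\fill}$\Box$\medskip}

\title{The Convexity of Quantum Information Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Streater proved that his manifold of Gibbs states with form-bounded potentials
is $(+1)$-convex, and left its $(-1)$-convexity open. We decide
$(\alpha)$-convexity for every real $\alpha$, for the exponential class of any
faithful normal state on any von Neumann algebra. The class is always
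$(+1)$-convex; for $\alpha\neq1$ it is $(\alpha)$-convex if and only if it
contains a tracial state. Hence Streater's manifold is $(\alpha)$-convex only
for $\alpha=1$. We find the optimal lower bound for the Hamiltonian of a
mixture, show that mixtures stay in the manifold when the potentials are
analytic, and disprove $(+1)$-convexity for the $\varepsilon$-bounded manifolds
of Grasselli and Streater.\\
{\bf keywords} Information manifold, mixture, relative entropy, quadratic form,
modular group, tracial state.
\end{abstract}

\section{Introduction}

Information geometry rests on two ways of mixing states. One may average the
densities, which gives the $(-1)$-affine structure, or their logarithms, which
gives the $(+1)$-affine structure. Amari \cite{Amari} placed both in a family:
in the $(\alpha)$-structure one averages the powers of order $p=(1-\alpha)/2$.
In the classical nonparametric theory of Pistone and Sempi \cite{PS}, each
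connected component of the manifold is convex for both $\alpha=+1$ and
$\alpha=-1$ \cite{CP,SST}. Our aim is to find out exactly when this remains true
in quantum theory.

A quantum manifold was constructed by Streater \cite{S1}. Let $H_0\geq I$ act in
an infinite-dimensional Hilbert space $\Hi$, with form $q_0$, form domain $Q_0$
and inverse $R_0$. For a Hamiltonian $H$ let $\beta_H$ be the infimum of the
$\beta$ with $\Tr e^{-\beta H}<\infty$, and assume that $\beta_{H_0}<1$. Starting
from $H_0$, one makes finitely many steps $H\mapsto H+Y$, where the symmetric
form $Y$ has relative bound less than $1-\beta_H$. The Gibbs states
$\rho_X=Z_X^{-1}e^{-H_X}$ of the resulting Hamiltonians $H_X=H_0+X$ make up a
Banach manifold $\M$. The main theorem of \cite{S1} says that $\M$ is
$(+1)$-convex. Its $(-1)$-convexity was left open there, and Grasselli \cite{G}
identified the position of mixtures as the main obstacle to a duality theory.
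Smaller manifolds $\M_\varepsilon$, $0<\varepsilon\leq1/2$, on which the free
energy is analytic, were built in \cite{S2,GS}. For these, Grasselli and Streater
left even $(+1)$-convexity open.

Later work took other directions. In \cite{S3} the two affine structures are
placed on different sets of states. Jen\v{c}ov\'a \cite{J1,J2} constructed a
manifold for any von Neumann algebra, modelled on the closure of the bounded
potentials in an Orlicz norm, and obtained the mixture connection by duality.
Lammert \cite{L} studied whole classes of mutually bounded forms, and proved
analyticity of thermal states on them. As far as we know, neither convexity
question has been answered.

In \S(2) we describe $\M$ without using patches. Call two faithful normal states
$\rho,\sigma$ equivalent if $1+S(\,\cdot\,|\rho)$ and $1+S(\,\cdot\,|\sigma)$ are
bounded by multiples of each other, where $S$ is the relative entropy. We show
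that $\M$ is the equivalence class $\E(\rho_0)$. This notion makes sense on every
von Neumann algebra, with no condition such as $\beta_{H_0}<1$. On a commutative
algebra it gives the components of Pistone and Sempi. In \S(3) we extend
Streater's theorem to this generality: every class $\E(\rho)$ is $(+1)$-convex.

In \S(4) and \S(5) we prove our main result, Theorem~\ref{main}:
\begin{quote}
{\em For each real $\alpha\neq1$, the class $\E(\rho)$ is $(\alpha)$-convex if and
only if it contains a tracial state.}
\end{quote}
When there is no tracial state, a single bounded potential, of arbitrarily small
norm, gives a counterexample for all $\alpha\neq1$ at once. The mechanism can be
seen with two levels at distance $E$. A rotation through the angle
$\theta=E^{-2}$ changes the Hamiltonian by about $1/E$. But in the mixture of the
old and new states the small eigenvalue is of order $\theta^2$ instead of
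$e^{-E}$, so that the energy $E$ has collapsed to about $4\log E$. The work
consists in finding a substitute for these two levels in an arbitrary algebra,
knowing only that the class contains no trace.

In \S(6) we return to $\M$. The Hamiltonian of a mixture with $p>0$ is bounded
below by $p^{-1}\log H_0-C$, and for a generic potential the coefficient $p^{-1}$
is optimal. On the other hand, these mixtures do stay in $\M$ if the potentials
are analytic for the free dynamics, and no subexponential decay of matrix
elements can replace analyticity. Finally, $\M_\varepsilon$ is not
$(\alpha)$-convex for any $\alpha$, not even for $\alpha=1$.

\section{Relative Entropy and Exponential Classes}

Throughout, $\A$ is a von Neumann algebra, all states are normal, and
$\lambda'=1-\lambda$. The letter $C$ denotes constants that may change from line
to line.

\subsection{Densities and relative entropy}

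We use the Haagerup spaces $L^q$ of $\A$, and identify a normal functional with
its density in $L^1$, so that $\omega(a)=\Tr(\omega a)$; see \cite{Terp,Hiai}. For
$\A={\cal B}(\Hi)$ these are the Schatten classes. We need H\"older's inequality
and the Powers--St{\o}rmer inequality $\|h^{1/2}-k^{1/2}\|_2^2\leq\|h-k\|_1$. If
$0\leq h\leq k$ in $L^q$, then $\|h\|_q\leq\|k\|_q$, $h^r\leq k^r$ for
$0<r\leq1$, and $h^{1/2}=ak^{1/2}$ for a contraction $a\in\A$.

A faithful state $\rho$ has the modular group $\gamma_t(a)=\rho^{it}a\rho^{-it}$.
We write $\dot a$ for the norm derivative of $\gamma_t(a)$ at $t=0$. If $a$ is
{\em entire}, that is, if $\gamma_t(a)$ extends to an entire function of $t$, then
\cite{JX}
\begin{equation}
a\rho^s=\rho^s\gamma_{is}(a),\qquad s>0.
\label{move}
\end{equation}

Let $S(\omega|\rho)$ be Araki's relative entropy; for matrices it is
$\Tr\omega(\log\omega-\log\rho)$. The first argument will always be a state. We
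use the following known facts \cite{OP,Hiai}.
\begin{description}
\item[(S1)] For states, $S(\omega|\rho)\geq0$, with equality only if
$\omega=\rho$, and $S(\omega|\rho)=\infty$ unless the support of $\rho$ contains
that of $\omega$. The function $S$ is jointly convex and weakly lower
semicontinuous, and the sets $\{\omega:S(\omega|\rho)\leq C\}$ are weakly compact.
It decreases under completely positive trace-preserving maps and when $\rho$
increases, and $S(\omega|c\rho)=S(\omega|\rho)-\log c$.
\item[(S2)] (Donald's identity.) If $\omega=t\omega_1+t'\omega_2$, $0<t<1$, then
\[tS(\omega_1|\rho)+t'S(\omega_2|\rho)=S(\omega|\rho)+tS(\omega_1|\omega)
+t'S(\omega_2|\omega).\]
\item[(S3)] (Uhlmann's formula.) For states,
$S(\omega|\rho)=-\lim_{t\downarrow0}t^{-1}\log\Tr(\omega^{1-t}\rho^t)$.
\item[(S4)] (Araki's perturbation \cite{Araki}.) Let $\rho$ be faithful and
$X=X^*\in\A$. The solution of $dc_t/dt=-ic_t\gamma_t(X)$, $c_0=I$, is the Connes
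cocycle relative to $\rho$ of a unique faithful positive functional
$e^{\log\rho-X}$, and
\[S(\omega|e^{\log\rho-X})=S(\omega|\rho)+\omega(X).\]
If $X$ commutes with $\rho$, this functional is $\rho e^{-X}$. We denote its
normalisation by $\rho_X$.
\end{description}

\begin{lemma}\label{tools}
Let $\omega,\rho,\mu$ be states, with $\rho$ faithful.
\begin{description}
\item[(a)] $\omega(a)\leq S(\omega|\rho)+\log\rho(e^a)$ for $a=a^*\in\A$.
\item[(b)] $S(\omega|\rho)\geq\omega(b)\log(1/\rho(b))-\log2$ for
$0\leq b\leq I$, $b\neq0$.
\item[(c)] If $\omega^r\leq C\mu^r$ for some $r>0$, then
$S(\omega|\mu)\leq r^{-1}\log C$.
\end{description}
\end{lemma}
\pf
For (a), restrict to the commutative algebra generated by $a$ and use the
classical Gibbs inequality. For (b), take $a=\log(I+b/\rho(b))$. Then
$\rho(e^a)=2$, and $a\geq b\log(1/\rho(b))$ by concavity of the logarithm. In (c)
we have $\mu^t\geq C^{-t/r}\omega^t$ for $0<t\leq r$, and we apply (S3).\done

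\subsection{Classes and mixtures}

\begin{definition}
For faithful states we write $\sigma\sim\rho$ if there is a $C$ such that
\[S(\omega|\sigma)\leq C\left(1+S(\omega|\rho)\right)\quad\mbox{and}\quad
S(\omega|\rho)\leq C\left(1+S(\omega|\sigma)\right)\]
for all states $\omega$. The equivalence class $\E(\rho)$ is called the
exponential class of $\rho$.
\end{definition}

\begin{definition}
Let $\rho,\sigma$ be faithful states and $0<\lambda<1$. Their $(+1)$-mixture is
the state $\mu$ such that, for a constant $c$ and all states $\omega$,
\begin{equation}
S(\omega|\mu)=\lambda S(\omega|\rho)+\lambda'S(\omega|\sigma)-c.
\label{plus}
\end{equation}
For $\alpha\neq1$ and $p=(1-\alpha)/2$, their $(\alpha)$-mixture is the
normalisation of
\begin{equation}
(\lambda\rho^p+\lambda'\sigma^p)^{1/p}.
\label{power}
\end{equation}
A set of states is $(\alpha)$-convex if all $(\alpha)$-mixtures of its members
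exist and belong to it.
\end{definition}

By (S1), at most one state obeys eq.~(\ref{plus}). When $p=-r<0$, we read
(\ref{power}) as $h^{1/r}$, where $h$ is the harmonic mean of $\rho^r$ and
$\sigma^r$ in the sense of \cite{PW}. That is, with $k=\rho^r+\sigma^r$ and
$\rho^r=k^{1/2}ak^{1/2}$, $0\leq a\leq I$,
\begin{equation}
h=k^{1/2}\,\frac{a(I-a)}{\lambda(I-a)+\lambda'a}\,k^{1/2};\qquad\mbox{thus}\quad
h\leq\rho^r/\lambda,\quad h\leq\sigma^r/\lambda'.
\label{harmonic}
\end{equation}
If $h=0$, the mixture does not exist.

By (S4), $\E(\rho)$ contains all bounded perturbations of $\rho$. It also contains
the component of $\rho$ in Jen\v{c}ov\'a's manifold: for her potentials the entropy
formula in (S4) persists, and $|\omega(X)|\leq\frac12S(\omega|\rho)+C$ \cite{J1}.
Moreover, eq.~(\ref{plus}) shows that any two interior points of a $(+1)$-segment
are equivalent. So a manifold whose points are joined by open exponential arcs,
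as in \cite{PS}, lies inside a single class.

\subsection{The manifold of form-bounded potentials}

\begin{lemma}\label{identify}
Let $\A={\cal B}(\Hi)$, and let $\sigma=Z^{-1}e^{-H}$, $H\geq I$, be a faithful
state. The following are equivalent: {\rm(a)} $\sigma\in\M$; {\rm(b)} $H$ has form
domain $Q_0$ and $\beta_H<1$; {\rm(c)} $\sigma\sim\rho_0$.
\end{lemma}
\pf
That (a) implies (b) is the {\em KLMN} theorem together with Lemma 4 of \cite{S1}.

Assume (b). By the closed graph theorem, $c^{-1}H_0\leq H\leq cH_0$ for some
$c>1$. Put $H_t=t'H_0+tH$, and choose $\beta<1$ larger than $\beta_{H_0}$ and
$\beta_H$. Jensen's inequality in an eigenbasis of $H_t$ gives
$\Tr e^{-\beta H_t}\leq t'\Tr e^{-\beta H_0}+t\Tr e^{-\beta H}<\infty$. Also
$\pm(H-H_0)\leq c^2H_t$. If $c^2/n<1-\beta$, we therefore reach $H$ from $H_0$ in
$n$ equal steps. This proves (a).

For every state, $S(\omega|\sigma)\leq\omega(H)+\log Z$, with equality if $\omega$
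is pure. Lemma~\ref{tools}(a), with $a=(1-\beta)\min(H,n)$ and $n\to\infty$, gives
$(1-\beta)\omega(H)\leq S(\omega|\sigma)+C$. So under (b), $1+S(\omega|\sigma)$ is
comparable to $\omega(H)$. The same holds for $\rho_0$ and $H_0$, and (c) follows.

Assume (c). Testing with pure states shows that $H$ has form domain $Q_0$ and that
$H\leq CH_0$. Since $\omega(H_0)\leq C(1+S(\omega|\rho_0))$, we get
$\omega(H)\leq C(1+S(\omega|\sigma))$ for all $\omega$. Take
$\omega=f\sigma/\sigma(f)$, where $f$ is the spectral projection $1_{\{H>t\}}$.
Then $t\leq C(1-\log\sigma(f))$, so $\sigma(f)\leq e^{1-t/C}$. Hence
$\sigma(e^{H/(2C)})<\infty$, and $\beta_H<1$.\done

Thus $\M=\E(\rho_0)$. Its points are the states $\rho_X$, where $X$ runs over the
set ${\cal U}$ of $q_0$-bounded symmetric forms such that $q_0+X$ is semibounded
and closed on $Q_0$, and $\beta_{H_X}<1$. By \cite{S1}, ${\cal U}$ is open in the
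Banach space with norm $\|X\|_0=\|R_0^{1/2}XR_0^{1/2}\|$. We have
$S(\omega|\rho_X)=\Tr\omega\log\omega+\omega(H_X)+\log Z_X$ if
$\omega(H_0)<\infty$, and $S(\omega|\rho_X)=\infty$ otherwise. So the
$(+1)$-mixture of $\rho_X$ and $\rho_Y$ is $\rho_{\lambda X+\lambda'Y}$, as in
\cite{S1}.

The ``first method'' of extension in \cite{S1} may adjoin to $\M$ some boundary
states, with form domain $Q_0$ and $\beta_H=1$. We shall see in \S(6) that our
counterexamples lie outside this larger set as well.

\section{The $(+1)$-Affine Structure}

We need to approximate a state by dominated states without losing control of the
relative entropy. For a related regularisation, see \cite{FH}.

\begin{lemma}\label{approx}
Let $\sigma$ be a faithful state and $\omega$ any state. There are states
$\omega_n\leq(n+1)\sigma$, converging in norm to $\omega$, with
$S(\omega_n|\sigma)\leq S(\omega|\sigma)+1/n$.
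\end{lemma}
\pf
Put $\sigma_n=\sigma+\omega/n$, and write $\sigma^{1/2}=a_n\sigma_n^{1/2}$ with
$\|a_n\|\leq1$. Then
\[\|(a_n-I)\sigma^{1/2}\|_2\leq\|\sigma^{1/2}-\sigma_n^{1/2}\|_2\leq n^{-1/2}.\]
Since $\sigma$ is faithful, $a_n\to I$ strongly. The map
\[\Phi_n(\varphi)=a_n\varphi a_n^*+\varphi(I-a_n^*a_n)\,\sigma\]
on $L^1$ is completely positive and trace-preserving, and
$\Phi_n(\sigma_n)=(1+1/n)\sigma$. The states $\omega_n=\Phi_n(\omega)$ converge to
$\omega$ and obey $\omega_n\leq n\Phi_n(\sigma_n)$. Finally, by (S1),
\[S(\omega_n|\sigma)-\log(1+1/n)=S(\Phi_n(\omega)|\Phi_n(\sigma_n))
\leq S(\omega|\sigma_n)\leq S(\omega|\sigma).\]
\done

\begin{theorem}\label{convex}
Every exponential class is $(+1)$-convex.
\end{theorem}
\pf
We begin with the variational argument of Donald \cite{Donald}. Let
$\sigma\sim\rho$ and $F(\omega)=\lambda S(\omega|\rho)+\lambda'S(\omega|\sigma)$.
Then $F(\rho)<\infty$, and by (S1) $F$ attains its minimum $c$ at a state $\mu$.
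The identity (S2) holds with $F$ in place of $S(\,\cdot\,|\rho)$. Applied to
$\omega_t=t\omega+t'\mu$, it gives $tF(\omega)+t'c\geq c+tS(\omega|\omega_t)$.
Divide by $t$ and let $t\to0$. By lower semicontinuity,
\begin{equation}
F(\omega)\geq c+S(\omega|\mu)\quad\mbox{for all }\omega.
\label{half}
\end{equation}
In particular $S(\rho|\mu)<\infty$, so $\mu$ is faithful.

If $\omega\leq C\mu$, we can write $\mu=t\omega+t'\nu$ with a state $\nu$ and
$0<t<1$. By (S2),
\[tF(\omega)+t'F(\nu)=c+tS(\omega|\mu)+t'S(\nu|\mu)<\infty.\]
This forces equality in (\ref{half}) for both $\omega$ and $\nu$. For general
$\omega$, Lemma~\ref{approx}, applied to $\mu$, now gives
\[F(\omega)\leq\liminf F(\omega_n)=c+\liminf S(\omega_n|\mu)\leq c+S(\omega|\mu).\]
So eq.~(\ref{plus}) holds, and it implies that $\mu\sim\rho$.\done

\section{Classes that Contain a Trace}

Let $\tau$ be a faithful tracial state. The spaces $L^q$ can then be realised
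inside the $*$-algebra of operators affiliated with $\A$, and every state has the
form $\tau(h\,\cdot\,)$. We write $\tau(h>t)$ for $\tau(1_{\{h>t\}})$, and so on.

\begin{lemma}\label{moments}
A faithful state $\sigma=\tau(h\,\cdot\,)$ lies in $\E(\tau)$ if and only if
\begin{equation}
\tau(h^{1+\delta})+\tau(h^{-\delta})<\infty\quad\mbox{for some }\delta>0.
\label{mom}
\end{equation}
\end{lemma}
\pf
Let $\sigma\sim\tau$ and $f=1_{\{h<1/t\}}$, so that $\sigma(f)\leq1/t$. If
$f\neq0$, let $\omega=\tau(f\,\cdot\,)/\tau(f)$. By Lemma~\ref{tools}(b) and (c),
\[\log(t/2)\leq S(\omega|\sigma)\leq C(1+S(\omega|\tau))\leq C(1-\log\tau(f)).\]
So $\tau(h<1/t)$ decays like a power of $t$. Exchanging $\sigma$ and $\tau$, and
taking $f=1_{\{h>t\}}$, we get the same for $\sigma(h>t)$. This gives (\ref{mom}).

Conversely, assume (\ref{mom}) and put $h_n=\max(1/n,\min(h,n))$. By (S4) and
Lemma~\ref{tools}(a),
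\begin{align*}
S(\omega|\tau(h_n\,\cdot\,))&=S(\omega|\tau)-\omega(\log h_n)
\leq(1+\delta^{-1})S(\omega|\tau)+\delta^{-1}\log\tau(h_n^{-\delta}),\\
S(\omega|\sigma(h_n^{-1}\,\cdot\,))&=S(\omega|\sigma)+\omega(\log h_n)
\leq(1+\delta^{-1})S(\omega|\sigma)+\delta^{-1}\log\sigma(h_n^{\delta}).
\end{align*}
The last terms are bounded in $n$. The functionals on the left converge in norm
to $\sigma$ and $\tau$ respectively, so lower semicontinuity gives
$\sigma\sim\tau$.\done

For commutative $\A$, (\ref{mom}) is the known description of the components of
the Pistone--Sempi manifold \cite{CP,SST}. The next lemma extends their convexity.

\begin{lemma}\label{tracial}
$\E(\tau)$ is $(\alpha)$-convex for every $\alpha\neq1$.
\end{lemma}
\pf
For self-adjoint affiliated operators $A,B$ and real $t$ we have Weyl's inequality
(compare \cite{FK})
\[\tau(\lambda A+\lambda'B>t)\leq\tau(A>t)+\tau(B>t).\]
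Indeed, the spectral projection on the left has zero intersection with
$1_{\{A\leq t\}}\wedge1_{\{B\leq t\}}$, so it is equivalent to a subprojection of
the complement of the latter.

Let $h,k$ obey (\ref{mom}) with a common $\delta$, and let
$m=(\lambda h^p+\lambda'k^p)^{1/p}$. For $p<0$ this agrees with
(\ref{harmonic}), since $h$ and $k$ are invertible in the algebra of affiliated
operators. Apply Weyl's inequality to $(h^p,k^p)$ and to $(-h^p,-k^p)$. For either
sign of $p$ we get
\[\tau(m>t)\leq\tau(h>t)+\tau(k>t),\qquad\tau(m<t)\leq\tau(h<t)+\tau(k<t).\]
Integrating over $t$ shows that $m$ obeys (\ref{mom}).\done

We shall recognise these classes by an inequality that involves $\rho$ alone.

\begin{definition}
A faithful state $\rho$ is nearly tracial if there are $C,\delta>0$ such that
\begin{equation}
\rho(y^*y)\leq C\rho(yy^*)^\delta\quad\mbox{for all $y\in\A$ with }\|y\|\leq1.
\label{near}
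\end{equation}
\end{definition}

\begin{lemma}\label{findtrace}
If $\rho$ is nearly tracial, then $\E(\rho)$ contains a tracial state.
\end{lemma}
\pf
Let $v\in\A$ be an isometry and $f=I-vv^*$. The projections $v^nfv^{*n}$ are
mutually orthogonal, so $\rho(v^nfv^{*n})\to0$. Taking $y=v^nf$ in (\ref{near})
gives $f=0$. Hence $\A$ is finite. Let $T$ be its centre-valued trace. Then
$\tau=\rho\circ T$ is a faithful normal tracial state.

For a projection $f$ and a unitary $u$, (\ref{near}) applied to $uf$ and its
adjoint gives
\[(\rho(f)/C)^{1/\delta}\leq\rho(ufu^*)\leq C\rho(f)^\delta.\]
By Dixmier's approximation theorem \cite{Dixmier}, $T(f)$ lies in the norm-closed
convex hull of the $ufu^*$. So the same bounds hold for $\tau(f)$. Write
$\rho=\tau(h\,\cdot\,)$. Since $\tau(h>t)\leq1/t$ and $\rho(h<1/t)\leq1/t$, both
$\rho(h>t)$ and $\tau(h<1/t)$ are at most $Ct^{-\delta}$. By Lemma~\ref{moments},
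$\rho\sim\tau$.\done

\section{Classes without a Trace}

Until the statement of Theorem~\ref{main}, $\rho$ is a faithful state that is not
nearly tracial.

\subsection{Construction of the potential}

We first find operators that raise the modular energy by about $E$, with an
amplitude that is not exponentially small in $E$.

\begin{lemma}\label{raise}
There are numbers $E_n\to\infty$ and entire elements $x_n\in\A$ such that
\begin{equation}
\|\gamma_{is}(x_n)\|\leq e^{sE_n+s^2/2}\quad(s\in{\bf R}),\qquad
\|\dot x_n\|\leq E_n+1,
\label{freq}
\end{equation}
and such that $m_n:=\|x_n\rho^{1/2}\|_2$ obeys $\log(1/m_n)=o(E_n)$.
\end{lemma}
\pf
For $\|y\|\leq1$ and $E\geq0$ put
\[y_E=\int G(t)\gamma_t(y)\,dt,\qquad G(t)=(2\pi)^{-1/2}e^{-t^2/2+iEt}.\]
Then $y_E$ is entire, with $\gamma_z(y_E)=\int G(t-z)\gamma_t(y)\,dt$, and it obeys
the bounds (\ref{freq}) with $E_n=E$. Let
$m(E)=\sup_{\|y\|\leq1}\|y_E\rho^{1/2}\|_2\leq1$. If the lemma were false, there
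would be $C,\kappa>0$ with $m(E)\leq Ce^{-\kappa E}$ for all $E\geq0$.

Let $\Delta=e^{-L}$ be the modular operator of $\rho$, and $\nu$ the spectral
measure of $L$ in the vector $y\rho^{1/2}$. Since
$y_E\rho^{1/2}=e^{-(L-E)^2/2}y\rho^{1/2}$, we would have
\[\int e^{-(l-E)^2}d\nu(l)\leq Ce^{-2\kappa E}.\]
Integration over $E\geq k$ gives $\nu([k,\infty))\leq Ce^{-2\kappa k}$ for all
$k\geq0$. Now $\nu$ has total mass $\rho(y^*y)$, and
$\int e^{-l}d\nu(l)=\|\Delta^{1/2}y\rho^{1/2}\|_2^2=\rho(yy^*)$. Hence
\[\rho(y^*y)\leq e^k\rho(yy^*)+Ce^{-2\kappa k}.\]
The choice $e^{-k}=\rho(yy^*)^{1/2}$ shows that $\rho$ is nearly tracial, a
contradiction.\done

Note that $\|x_n\|\leq1$. Put $w_n=x_n^*x_n$ and $\theta_n=m_n^2/E_n^2$; then
$\log(1/\theta_n)=o(E_n)$. Since $\gamma_{is}(x^*)=\gamma_{-is}(x)^*$, we have
$\|\gamma_{i/2}(w_n)\|\leq e^{1/4}$, and eqs.~(\ref{move}) and (\ref{freq}) give
\begin{equation}
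\|x_n^*\rho^s\|_{1/s}\leq2e^{-sE_n}\quad(0<s\leq1/2),\qquad
w_n\rho w_n\leq2\rho.
\label{lower}
\end{equation}
We now perform infinitely many of the rotations generated by the $x_n$.

\begin{lemma}\label{rotate}
Let $\eta>0$. After passing to a subsequence, there are $X=X^*\in\A$ with
$\|X\|\leq\eta$, and unitaries $U,v_n\in\A$, such that $\sigma:=\rho_X=U\rho U^*$
and
\begin{align}
v_n&=I+\theta_n(x_n-x_n^*)+\theta_n^2r_n,&&\|r_n\|\leq3,\label{expand}\\
v_n\rho^s&=\sigma^sd_n,&&\|d_n\|,\ \|d_n^{-1}\|\leq E_n.\label{link}
\end{align}
Here $0<s\leq1/2$, and $d_n\in\A$ depends on $s$.
\end{lemma}
\pf
The unitaries $u_n=\exp\theta_n(x_n-x_n^*)$ are entire, and
\[\|u_n-I\|\leq2\theta_n,\quad\|u_n-I-\theta_n(x_n-x_n^*)\|\leq2\theta_n^2,\quad
\|\dot u_n\|\leq2\theta_n(E_n+1)\to0.\]
Choose the subsequence inductively so that, with $U_0=I$, $U_n=u_nU_{n-1}$ and
$\theta_0=1$,
\[E_n\geq\sup_{|s|\leq1/2}\|\gamma_{is}(U_{n-1})\|,\qquad
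\theta_n\leq\theta_{n-1}^2/4,\qquad\|\dot u_n\|\leq2^{-n}\eta.\]
Then $U_n$ converges in norm to a unitary $U$, and
$\|U-U_n\|\leq\sum_{k>n}2\theta_k\leq\theta_n^2$. Also $\|\dot U_n\|\leq\eta$, and
the differences $\dot U_n-\dot U_{n-1}=\dot u_nU_{n-1}+(u_n-I)\dot U_{n-1}$ are
summable in norm. So $\dot U$ exists, and $\|\dot U\|\leq\eta$.

The operator $X=iU\dot U^*$ is self-adjoint, because $UU^*=I$. The cocycle of
$U\rho U^*$ relative to $\rho$ is $c_t=U\gamma_t(U^*)$, and it obeys
$dc_t/dt=-ic_t\gamma_t(X)$. By (S4), $U\rho U^*=\rho_X$.

Finally put $v_n=UU_{n-1}^*$. Then $\|v_n-u_n\|=\|U-U_n\|$, which gives
(\ref{expand}). By (\ref{move}), eq.~(\ref{link}) holds with
$d_n=U\gamma_{is}(U_{n-1}^*)$.\done

\subsection{Upper and lower bounds}

We show that $\rho$ and $\sigma$ have neither a common upper bound nor a common
lower bound in their class, even after taking small powers. In both proofs we may
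decrease the exponent $r$, so we take $r=2s$, where $s\leq1/2$ is a power of $1/2$.
We drop the index $n$; all limits and $o$-terms refer to $n\to\infty$.

\begin{lemma}\label{above}
If a state $\mu$ obeys $\rho^r\leq C\mu^r$ and $\sigma^r\leq C\mu^r$ for some
$r>0$, then $\mu\notin\E(\rho)$.
\end{lemma}
\pf
Let $\xi=\theta^{-1}(v-I)\rho^s=\theta^{-1}(\sigma^sd-\rho^s)\in L^{1/s}$. Then
\begin{equation}
\xi\xi^*\leq2\theta^{-2}(E^2\sigma^{2s}+\rho^{2s})\leq CE^2\theta^{-2}\mu^{2s}.
\label{dominate}
\end{equation}
By (\ref{lower}) and (\ref{expand}),
\[\|\xi-x\rho^s\|_{1/s}\leq2e^{-sE}+3\theta=o(m),\]
while $\|x\rho^s\|_{1/s}\geq\|x\rho^{1/2}\|_2=m$ by H\"older's inequality. So
$\|\xi\|_{1/s}\geq m/2$ for large $n$. Define the state $\omega$ by
$\omega^{2s}=\xi\xi^*/\|\xi\|_{1/s}^2$. By (\ref{dominate}) and
Lemma~\ref{tools}(c),
\[S(\omega|\mu)\leq(2s)^{-1}\log(CE^2\theta^{-2}m^{-2})=o(E).\]

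Let $f=1_{\{xx^*>\theta^2\}}$. By (\ref{lower}),
$\rho(f)\leq\theta^{-2}\rho(xx^*)\leq4\theta^{-2}e^{-E}$. Since
$\|(I-f)x\|\leq\theta$, we have $\|(I-f)\xi\|_{1/s}=o(m)$, and hence
\[\|f\omega^s\|_{1/s}=\|f\xi\|_{1/s}/\|\xi\|_{1/s}\to1.\]
The quantity $\|f\omega^t\|_{1/t}^{1/t}$ does not decrease when $t$ is doubled,
because
\[\|f\omega^t\|_{1/t}^2=\|f\omega^{2t}f\|_{1/(2t)}\leq\|f\omega^{2t}\|_{1/(2t)}.\]
At $t=1/2$ it equals $\omega(f)$. Thus $\omega(f)\to1$, and Lemma~\ref{tools}(b)
gives $S(\omega|\rho)\geq E-o(E)$. So $S(\omega|\rho)/(1+S(\omega|\mu))$ is
unbounded.\done

\begin{lemma}\label{below}
If a state $\mu$ obeys $\mu^r\leq C\rho^r$ and $\mu^r\leq C\sigma^r$ for some
$r>0$, then $\mu\notin\E(\rho)$.
\end{lemma}
\pf
We may assume that $\mu$ is faithful. For $a\in\A$ we have
\[\|a\mu^{1/2}\|_2\leq\|a\mu^s\|_{1/s}\leq
C\min\left\{\|a\rho^s\|_{1/s},\|a\sigma^s\|_{1/s}\right\}.\]
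By (\ref{link}), $x^*v^*\sigma^s=x^*\rho^sd^{-1}$. So (\ref{lower}) shows that both
$\|x^*\mu^{1/2}\|_2$ and $\|x^*v^*\mu^{1/2}\|_2$ are at most $CEe^{-sE}$. Put
\[z=\theta^{-1}\left\{(I+\theta x^*)x^*-x^*v^*\right\},\qquad
g=(w+\theta E)^{-1}z.\]
Then
\begin{equation}
\mu(g^*g)=\|g\mu^{1/2}\|_2^2\leq C\theta^{-4}e^{-2sE}=e^{-2sE+o(E)}.
\label{rare}
\end{equation}
On the other hand, (\ref{expand}) gives $z=w-\theta x^*r_n^*$. Hence
\[\|g-w(w+\theta E)^{-1}\|\leq3/E,\]
and $\|g\|\leq2$ for large $n$. The vector $\zeta=w\rho^{1/2}$ has
$\|\zeta\|_2\geq\rho(w)=m^2$, and
\[\|w(w+\theta E)^{-1}\zeta-\zeta\|_2=\theta E\|(w+\theta E)^{-1}w\rho^{1/2}\|_2
\leq\theta E\leq\|\zeta\|_2/E.\]
So $\|g\zeta-\zeta\|_2\leq4\|\zeta\|_2/E$.

The state $\omega=w\rho w/\|\zeta\|_2^2$ therefore obeys $\omega(g^*g)\to1$. By
(\ref{rare}) and Lemma~\ref{tools}(b) with $b=g^*g/4$, we get
$S(\omega|\mu)\geq sE/2-o(E)$. But $\omega\leq2m^{-4}\rho$ by (\ref{lower}), so
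$S(\omega|\rho)=o(E)$.\done

\subsection{The classification}

\begin{theorem}\label{main}
Let $\rho$ be a faithful normal state on a von Neumann algebra $\A$. Then
$\E(\rho)$ is $(+1)$-convex, and the following are equivalent.
\begin{description}
\item[(i)] $\E(\rho)$ is $(\alpha)$-convex for some real $\alpha\neq1$.
\item[(ii)] $\rho$ is nearly tracial.
\item[(iii)] $\E(\rho)$ contains a tracial state.
\item[(iv)] $\E(\rho)$ is $(\alpha)$-convex for every real $\alpha$.
\end{description}
If these conditions fail, there are potentials $X=X^*\in\A$, of arbitrarily small
norm, such that no $(\alpha)$-mixture of $\rho$ and $\rho_X$, with $\alpha\neq1$
and $0<\lambda<1$, lies in $\E(\rho)$.
\end{theorem}
\pf
The first assertion is Theorem~\ref{convex}. By Lemma~\ref{findtrace}, (ii) implies
(iii). By Lemma~\ref{tracial} and Theorem~\ref{convex}, (iii) implies (iv), and
(iv) trivially implies (i).

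Suppose that (ii) fails. Take $\sigma=\rho_X\in\E(\rho)$ from Lemma~\ref{rotate},
and let $\mu$ be an $(\alpha)$-mixture of $\rho$ and $\sigma$. If $p>0$,
Lemma~\ref{above} applies with $r=p$. If $p<0$, then by (\ref{harmonic})
Lemma~\ref{below} applies with $r=-p$. This proves the last assertion, and shows
that (i) fails.\done

\begin{corollary}\label{nogo}
Suppose that $\A$ is not finite. Let ${\cal N}\subseteq\E(\rho)$ contain $\rho_X$
for all $X=X^*\in\A$ of small enough norm. Then ${\cal N}$ is not $(\alpha)$-convex
for any $\alpha\neq1$. In particular, $\M$ is $(\alpha)$-convex if and only if
$\alpha=1$.
\end{corollary}
This holds because such an algebra has no faithful tracial state. The corollary
applies to every nonempty open subset of $\M$, and to the components of
Jen\v{c}ov\'a's manifold over any algebra that is not finite. In a factor of type
II$_1$, exactly one class is $(-1)$-convex, namely that of the trace.

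\section{Mixtures of Form-Bounded Potentials}

We return to $\M$. From now on $E_1\leq E_2\leq\cdots$ are the eigenvalues of
$H_0$, with orthonormal eigenvectors $\phi_n$. Any point of $\M$ can serve as
$\rho_0$.

Let $\mu=e^{-K}$ be a faithful $(\alpha)$-mixture of two states of $\M$,
$\alpha\neq1$. The min-max principle, applied to (\ref{power}) or
(\ref{harmonic}), shows that $\Tr\mu^\beta<\infty$ for some $\beta<1$. So by
Lemma~\ref{identify}, $\mu\in\M$ if and only if $K$ has form domain $Q_0$. In
particular, a mixture that leaves $\M$ is not one of the boundary states mentioned
in \S(2).

\subsection{The Hamiltonian of a mixture}

For $p>0$ and $X\in{\cal U}$ put $M_p(X)=e^{-pH_0}+e^{-pH_X}$ and
\begin{align}
k_n(p,X)&=-\langle\phi_n,\log M_p(X)\,\phi_n\rangle\nonumber\\
&=\int_0^\infty\left\{\langle\phi_n,(M_p(X)+t)^{-1}\phi_n\rangle-(1+t)^{-1}
\right\}dt.
\label{kn}
\end{align}
Since inversion reverses the order of operators,
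\begin{equation}
c\proj{\phi_n}\leq M_p(X)\quad\mbox{implies}\quad k_n(p,X)\leq\log(1/c).
\label{witness}
\end{equation}

\begin{theorem}\label{generic}
Let $X\in{\cal U}$ and $p>0$, and let $e^{-K}$ be an $(\alpha)$-mixture of $\rho_0$
and $\rho_X$. Then, as forms,
\begin{equation}
p^{-1}\log H_0-C\leq K\leq H_0+C.
\label{sandwich}
\end{equation}
For all $X$ in a dense $G_\delta$ subset of ${\cal U}$, and for all $p>0$ and
$0<\lambda<1$,
\begin{equation}
\liminf_{n\to\infty}\frac{\langle\phi_n,K\phi_n\rangle}{\log E_n}=\frac1p.
\label{sharp}
\end{equation}
\end{theorem}
\pf
Take $b$ with $H_X+b\geq I$. Then $e^{-pH_X}\leq C(H_X+b)^{-1}\leq CR_0$, and
likewise for $H_0$. So $C^{-1}e^{-pH_0}\leq e^{-pK}\leq CR_0$, and (\ref{sandwich})
follows from the operator monotonicity of the logarithm.

The resolvent of $H_X$ is norm-continuous in $X$ \cite{Kato}, and hence so is
$M_p(X)$. Since $M_p(X)\geq e^{-pH_0}$, dominated convergence in (\ref{kn}) shows
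that $k_n(p,\cdot)$ is continuous. Thus the sets
\[{\cal G}_{p,N}=\{X\in{\cal U}:k_n(p,X)<(1+1/N)\log E_n\mbox{ for some }n\geq N\}\]
are open. We show that they are dense.

Fix $X\in{\cal U}$ and a neighbourhood ${\cal V}\subseteq{\cal U}$ of $X$. Let
$\psi$ be a unit eigenvector of $H_X$, with eigenvalue $E_*$. Give $Q_0$ the norm
$\|H_0^{1/2}\cdot\|$. For a unit vector $\psi'\in Q_0$ near $\psi$, with its phase
chosen so that $\langle\psi,\psi'\rangle>0$, put
\[V=(2\proj{\varphi}-I)(2\proj{\psi}-I),\qquad
\varphi=(\psi+\psi')/\|\psi+\psi'\|.\]
This unitary takes $\psi$ to $\psi'$. As $\psi'\to\psi$ in $Q_0$, both $V$ and
$V^*$ tend to $I$ in norm as operators on $Q_0$. So there is an $\eta>0$ such that,
if $\psi'$ is within $\eta$ of $\psi$ in $Q_0$, then $VH_XV^*=H_{X'}$ with
$X'\in{\cal V}$. Note that $H_{X'}\psi'=E_*\psi'$.

Choose a unit vector $\chi$, a finite combination of the $\phi_j$, within $\eta/3$
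of $\psi$ in $Q_0$. For large $n$ we may take
\[\psi'=(1-\theta^2)^{1/2}\chi+\theta\phi_n,\qquad\theta=\eta E_n^{-1/2}/3.\]
Now $\proj{\chi}\leq Ce^{-pH_0}$ and $\proj{\psi'}\leq e^{pE_*}e^{-pH_{X'}}$.
Therefore
\[\theta^2\proj{\phi_n}\leq2\proj{\chi}+2\proj{\psi'}\leq CM_p(X'),\]
with $C$ independent of $n$. By (\ref{witness}), $k_n(p,X')\leq\log E_n+C$. So
$X'\in{\cal G}_{p,N}$ if $n$ is large.

By Baire's theorem, the intersection of the ${\cal G}_{r,N}$ over rational $r>0$
and $N\geq1$ is a dense $G_\delta$ set. Let $X$ lie in it, and let $r\leq p$ be
rational. By operator monotonicity, $e^{-rK}$ dominates positive multiples of both
$e^{-rH_0}$ and $e^{-rH_X}$, and hence of $M_r(X)$. So
$\langle\phi_n,K\phi_n\rangle\leq r^{-1}k_n(r,X)+C$, and the left side of
(\ref{sharp}) is at most $1/r$. Let $r\to p$ and use (\ref{sandwich}).\done

\subsection{Analytic potentials}

Call $X\in{\cal U}$ {\em analytic} if
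$A(t)=e^{itH_0}R_0^{1/2}XR_0^{1/2}e^{-itH_0}$ extends to a norm-holomorphic
function on a disc about $t=0$. This is so, for example, if the matrix elements
$X_{jk}=X(\phi_j,\phi_k)$ obey $\sum|X_{jk}|e^{\delta|E_j-E_k|}<\infty$ for some
$\delta>0$.

\begin{theorem}\label{analytic}
If $X,Y\in{\cal U}$ are analytic, then all $(\alpha)$-mixtures of $\rho_X$ and
$\rho_Y$ with $\alpha<1$ lie in $\M$. However, for any function $W\geq1$ with
$\log W(E)=o(E)$, there are bounded $X$, with $\sum|X_{jk}|W(|E_j-E_k|)$
arbitrarily small, such that no $(\alpha)$-mixture of $\rho_0$ and $\rho_X$ with
$\alpha<1$ lies in $\M$.
\end{theorem}
\pf
We use exponential weights, in the manner of Combes and Thomas \cite{CT}. After
adding a constant to $X$, we have $H_X\geq2\kappa H_0$ for some $\kappa>0$. Choose
$y_0>0$ such that $\|A(-iy)-A(0)\|\leq\kappa$ for $0\leq y\leq y_0$. Let $P_N$
project onto the span of $\phi_1,\ldots,\phi_N$, and let $H^{(N)}$ be the operator
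given by the form of $H_X$ on this span. There we have
\[{\rm Re}\left(e^{yH_0}H^{(N)}e^{-yH_0}\right)\geq\kappa H_0,\qquad
0\leq y\leq y_0.\]
Put $\delta=\min(\kappa,2y_0/p)$. Differentiation shows that
$\|e^{\delta tH_0}e^{-tH^{(N)}}P_N\psi\|^2$ is non-increasing for
$0\leq t\leq p/2$. The $\phi_j$ span a form core for $H_X$, so
$e^{-tH^{(N)}}P_N\to e^{-tH_X}$ strongly, by monotone convergence of forms
\cite{Simon}. Hence $\|e^{\delta pH_0/2}e^{-pH_X/2}\|\leq1$, which gives
$e^{-pH_X}\leq e^{-\delta pH_0}$. The same argument applies to $Y$. So the mixture
$e^{-K}$ obeys $\delta H_0-C\leq K\leq H_X+C$ for some $\delta>0$, and $K$ has form
domain $Q_0$.

For the second part, choose disjoint pairs $j_n<k_n$ with $n+E_{j_n}=o(E_{k_n})$.
Let $U$ rotate the plane of $\phi_{j_n},\phi_{k_n}$ through the angle
\[\theta_n=\frac{2^{-n}\eta}{E_{k_n}W(E_{k_n}-E_{j_n})},\qquad0<\eta<1,\]
and fix the other $\phi_j$. Then $X=UH_0U^*-H_0$ has four matrix elements in the
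$n$th plane, each of modulus at most $\theta_nE_{k_n}$. So the weighted sum is at
most $4W(0)\eta$. Now
$\sin\theta_n\,\phi_{k_n}=U\phi_{j_n}-\cos\theta_n\,\phi_{j_n}$, so that
\[\sin^2\theta_n\proj{\phi_{k_n}}\leq2e^{pE_{j_n}}M_p(X).\]
By (\ref{witness}), $\langle\phi_{k_n},K\phi_{k_n}\rangle=o(E_{k_n})$. By the
closed graph theorem, the form domain of $K$ cannot be $Q_0$.\done

\subsection{The $\varepsilon$-bounded manifolds}

For $0<\varepsilon\leq1/2$, the manifold $\M_\varepsilon$ is defined like $\M$,
except that a step $H\mapsto H+Y$, with $H\geq I$, must obey
\begin{equation}
\|H^{-1/2+\varepsilon}YH^{-1/2-\varepsilon}\|<1-\beta_H.
\label{step}
\end{equation}
The case $\varepsilon=1/2$ is that of operator-bounded potentials \cite{S2}. It is
shown in \cite{S2,GS} that $\M_\varepsilon\subseteq\M$, and that such a step does
not change the domain $D(H^{1/2+\varepsilon})$.

\begin{theorem}\label{eps}
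For every $H_0$ and $0<\varepsilon\leq1/2$, the manifold $\M_\varepsilon$ is not
$(\alpha)$-convex for any real $\alpha$.
\end{theorem}
\pf
For $\alpha\neq1$ this is Corollary~\ref{nogo}. Let $\alpha=1$. Consider bounded
operators $A\geq I$ such that $AR_0^\varepsilon=R_0^\varepsilon\widetilde A$ for a
bounded $\widetilde A$, and let $H=H_0^{1/2}AH_0^{1/2}$. Since
$H_0\leq H\leq\|A\|H_0$, the Heinz inequality shows that
$R_0^{1/2-\varepsilon}H^{1/2-\varepsilon}$ extends to an invertible operator $J$,
with $\|J\|,\|J^{-1}\|\leq\|A\|^{1/2}$. From $H^{-1}=R_0^{1/2}A^{-1}R_0^{1/2}$ we
get
\[H^{-1/2-\varepsilon}=R_0^{1/2}A^{-1}R_0^\varepsilon J.\]
Comparing ranges, we see that
\begin{equation}
D(H^{1/2+\varepsilon})=D(H_0^{1/2+\varepsilon})\quad\mbox{if and only if}\quad
\widetilde A\mbox{ is invertible}.
\label{domain}
\end{equation}
In that case, for the step from $A$ to another such operator $A_1$, the left side
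of (\ref{step}) is $\|J^{-1}(\widetilde A_1-\widetilde A)\widetilde A^{-1}J\|$,
while $\beta_H\leq\beta_{H_0}$. Suppose then that a path starts at $A=I$, and that
along it $A$ and $\widetilde A$ are norm-continuous and $\widetilde A$ is
invertible. By compactness it can be cut into finitely many steps obeying
(\ref{step}). So its end-point gives a state of $\M_\varepsilon$.

Choose a subsequence $\psi_j=\phi_{n_j}$ such that
$b_j=(E_{n_j}/E_{n_{j+1}})^\varepsilon\to0$. Define the self-adjoint operator $B$
by
\[B\psi_j=b_j\psi_{j+1}+b_{j-1}\psi_{j-1},\qquad b_0=0,\]
with $B=0$ on the other eigenvectors. Then $\|B\|\leq2$, and
$BR_0^\varepsilon=R_0^\varepsilon\widetilde B$, where
\[\widetilde B\psi_j=\psi_{j+1}+b_{j-1}^2\psi_{j-1}.\]
On the closed span of the $\psi_j$, $\widetilde B$ is a compact perturbation of the
unilateral shift. So its spectrum contains $i$, and that of $e^{\pi\widetilde B}$
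contains $-1$.

The paths $e^{2t}I$ and $e^{t(B+2)}$, $0\leq t\leq\pi$, lead to two states of
$\M_\varepsilon$. Their $(+1)$-midpoint corresponds to
$A=\frac12e^{2\pi}(I+e^{\pi B})$, and
$\widetilde A=\frac12e^{2\pi}(I+e^{\pi\widetilde B})$ is not invertible. By
(\ref{domain}), the midpoint is not in $\M_\varepsilon$.\done

\section{Outlook}

Among the manifolds $\M$ and $\M_\varepsilon$, and all the affine structures of
Amari, convexity holds only in the case proved in \cite{S1}. No other choice of
norm can restore $(-1)$-convexity. By Corollary~\ref{nogo}, on an algebra that is
not finite, a set of states joined by open exponential arcs cannot both admit all
small bounded potentials and be closed under mixtures. This does not conflict with
the mixture connection of \cite{J1}, which is defined by duality and does not
require mixtures to stay in the manifold.

We have neither used nor constructed a differentiable structure on a general class
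$\E(\rho)$. Theorems \ref{generic} and \ref{analytic} are proved only for $\M$ and
for $\alpha<1$. It would be interesting to have their analogues in algebras of
type III, and to describe the smallest set of states that contains $\M$ and is
convex for both $\alpha=\pm1$.

\end{document}
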